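\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{def}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\title{Computable Presentations of Mixed-Norm Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D78; Secondary 03D45, 46B04, 46E30}
\keywords{Computable presentations, Lebesgue--Bochner spaces, d.c.e.\ reals}

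\begin{document}

\begin{abstract}
We determine all pairs $1<p,q<\infty$ for which the real or complex Banach space $L^p([0,1];L^q[0,1])$ has a computable presentation. The case $p=q<2$ contains the theorem of Xie and Zhao that settled McNicholl's conjecture, for which we give a new and fully uniform proof. Off the diagonal, noncomputable exponents also occur above $2$. When $p<q<2$, a computable presentation exists exactly when $p$ is right-c.e.\ and $q$ is a difference of two left-c.e.\ reals.
\end{abstract}

\maketitle

\section{Introduction}

A computable presentation of a Banach space lets an algorithm evaluate the norm on a countable dense set. The real parameters used to define the space are not part of this information. They may be recoverable from the norm, they may be approximable from one side only, or they may leave no trace in the finite-dimensional subspaces. For a parametrized family of spaces, the presentability problem asks exactly how noncomputable the parameters can be.

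Recall that a real is \emph{left-c.e.}\ (\emph{right-c.e.}) if it is the limit of a computable nondecreasing (nonincreasing) sequence of rationals. It is computable if and only if it is both. It is \emph{d.c.e.}\ if it is a difference of two left-c.e.\ reals. Some d.c.e.\ reals are neither left-c.e.\ nor right-c.e., and some limits of computable rational sequences are not d.c.e.\ \cite{AWZ}.

For $L^p=L^p[0,1]$, the necessary conditions came first.

\begin{theorem}[Brown--McNicholl--Melnikov \cite{BMM}; McNicholl \cite{McN}]\label{thm:old-nec}
Suppose $L^p$ has a computable presentation. Then $p$ is right-c.e.\ if $p\le2$, and computable if $p\ge2$.
\end{theorem}

McNicholl conjectured that the first condition is sufficient. This was recently confirmed by a Fra\"iss\'e construction with varying exponent.

\begin{theorem}[Xie--Zhao \cite{XZ}]\label{thm:XZ}
For right-c.e.\ $p\in(1,2)$, the space $L^p$ is computably presentable.
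\end{theorem}

These results describe the diagonal of the family $L^p(L^q)=L^p([0,1];L^q[0,1])$, since $L^p(L^p)$ is isometric to $L^p$. Our main theorem treats the entire reflexive range of this family.

\begin{theorem}\label{thm:main}
Let $1<p,q<\infty$. Over either $\R$ or $\C$, the Banach space $L^p(L^q)$ has a computable presentation if and only if the applicable condition below holds.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
 & $q<2$ & $q\ge2$\\ \hline
$p<q$ & $p$ right-c.e., $q$ d.c.e. & $p$ right-c.e., $q$ left-c.e.\\
$p=q$ & $p$ right-c.e. & $p$ computable\\
$p>q$ & $p$ computable, $q$ right-c.e. & $p$ and $q$ computable
\end{tabular}
\end{center}
\end{theorem}

The first row cannot be obtained by combining presentations of the factors. For example, if $2<p<q$ are noncomputable, $p$ is right-c.e.\ and $q$ is left-c.e., then $L^p(L^q)$ is computably presentable although neither $L^p$ nor $L^q$ is.

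We use neither Theorem~\ref{thm:old-nec} nor Theorem~\ref{thm:XZ}. From \cite{XZ} we take the plan of varying the exponent along a chain and identifying the limit by approximate intertwining. Our chain consists of classical stable embeddings, and it needs no amalgamation requirements or effective stability modulus. On the diagonal this gives the following sharper form of Theorem~\ref{thm:XZ}. Unlike the construction in \cite{XZ}, it takes no rational bounds $1<a<p<b<2$ as advice.

\begin{theorem}\label{thm:diagonal}
Let $2\ge q_0\ge q_1\ge\cdots$ converge to $q\ge1$. Every chain of linear isometric embeddings $L^{q_0}\to L^{q_1}\to\cdots$ has completed direct limit linearly isometric to $L^q$. A single algorithm converts any enumeration of $\{r\in\Q:r>q\}$, for any $q\in[1,2]$, into a presentation of $L^q$.
\end{theorem}

The hardest part of Theorem~\ref{thm:main} is necessity for $p<q<2$. Here $L^p(L^q)$ and $L^p$ embed isometrically into each other, so the finite-dimensional subspaces do not depend on $q$. This range is also exceptional in the Fra\"iss\'e theory of C\'uth, de Rancourt and Doucha \cite{CRD}. We recover $q$ from norms of functionals, which can be approximated only from below. An identity valid in each fiber exhibits $q$ as a simple zero of a function built from differences of such quantities.

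Section~\ref{sec:prelim} fixes notation and records the stable embeddings. Section~\ref{sec:limits} gives a criterion for a direct limit to be $L^p(L^q)$, and Section~\ref{sec:construction} uses it to construct the presentations. Section~\ref{sec:local} obtains the necessary conditions visible in finite-dimensional subspaces. Section~\ref{sec:dce} proves the d.c.e.\ condition and completes the classification.

\section{Preliminaries}\label{sec:prelim}

Fix $\F\in\{\R,\C\}$. Given a linearly dense sequence in a Banach space, its \emph{rational vectors} are its finite linear combinations with coefficients in $\F\cap(\Q+i\Q)$. The sequence is a \emph{computable presentation} if their norms are uniformly computable. Lebesgue spaces with rational exponents are presented by dyadic step functions. A real function is \emph{lower semicomputable} if it is the supremum of a computable sequence of computable functions.

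For $\theta=(p,q)\in[1,\infty)^2$, put $X_\theta=L^p(L^q)$. Its elements are functions on $[0,1]^2$, and two of them are \emph{disjoint} if their product vanishes. The \emph{profile} of $x\in X_\theta$ is the function $N(x)(\omega)=\|x(\omega)\|_q$, so that $\|x\|=\|N(x)\|_p$. We write $r^*=r/(r-1)$ and $z\pw{t}=|z|^{t-1}z$. Changes of variable give computable lattice isometries $L^q[0,\infty)\cong L^q\cong L^q(L^q)$, and similarly for vector-valued functions. We use these identifications freely.

The first lemma is Clarkson's inequality with a remainder. Put
\[
 \Pi_p(x,y)=2\|x\|^p+2\|y\|^p-\|x+y\|^p-\|x-y\|^p.
\]

\begin{lemma}\label{lem:clarkson}
Let $x,y\in L^q$.
\begin{enumerate}
\item If $1\le q\le2$, then $\Pi_q(x,y)\ge(2-q)\bigl\||x|\wedge|y|\bigr\|^q$.
\item If $1\le p<q$, and either $q\le2$ or $x,y$ are disjoint, then
$\Pi_p(x,y)\ge2(1-p/q)\min\{\|x\|,\|y\|\}^p$.
\end{enumerate}
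\end{lemma}

\begin{proof}
Suppose $p\le q$, $a\ge b\ge0$, and $A,B\ge0$ satisfy $A^q+B^q\le2(a^q+b^q)$. Concavity gives
\[
 A^p+B^p\le2(a^q+b^q)^{p/q}\le2a^p+2(p/q)b^p.
\]
For (i), apply this with exponents $(q,2)$ to the scalar parallelogram law and integrate. For (ii), apply it to the norms, using $\Pi_q(x,y)\ge0$.
\end{proof}

We use two stable L\'evy processes; see \cite{Sato}. For $1<r\le2$, let $S$ be the $\F$-valued process with $\E e^{i\operatorname{Re}(\bar\lambda S_t)}=e^{-t|\lambda|^r}$. For $0<\kappa<1$, let $Z$ be the increasing process with $\E e^{-\lambda Z_t}=e^{-t\lambda^\kappa}$. For step functions $x$ and $f\ge0$ on $[0,1]$, we have the equalities in law
\begin{equation}\label{eq:stable}
 \int x\,dS\sim\|x\|_rS_1,\qquad
 \int f\,dZ\sim\Bigl(\int f^\kappa\Bigr)^{1/\kappa}Z_1.
\end{equation}
Moreover, $\E Z_1^s=\Gamma(1-s/\kappa)/\Gamma(1-s)$ for $s<\kappa$. Differentiation at $s=0$ gives $\E\log Z_1\ge0$.

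The first embedding below is classical \cite{BDK,Herz}. For positive stable variables in $L^p(L^q)$, see Raynaud \cite{Ray}.

\begin{lemma}\label{lem:stable}
The following formulas on dyadic step functions define linear isometric embeddings.
\begin{enumerate}
\item For $1\le q<r\le2$, the map $V:L^r\to L^q$ given by $Vx=\|S_1\|_q^{-1}\int x\,dS$.
\item For $1\le p<r<q$ and a Banach space $Y$, the map $W:L^r(Y)\to L^p(L^q([0,\infty);Y))$ given by
\[
 W(y\one_{[s,t)})(\omega)=c\,y\one_{[Z_s(\omega),Z_t(\omega))},\qquad
 \kappa=\frac rq,\quad c=\Bigl(\frac{\Gamma(1-p/q)}{\Gamma(1-p/r)}\Bigr)^{1/p}.
\]
\end{enumerate}
For rational exponents and computably presented $Y$, they can be chosen uniformly computable.
\end{lemma}

\begin{proof}
Since $\|Wx(\omega)\|=c(\int\|x\|^q\,dZ)^{1/q}$, both maps are isometric by \eqref{eq:stable}. The normalizing constants are computable by the moment formula. For $V$, use that $S_1$ is a Gaussian variable, multiplied when $r<2$ by the square root of an independent $Z_1$ of index $r/2$.

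The values of either process at the times $k2^{-n}$, $1\le k\le2^n$, have a joint density that is computable by Fourier inversion. Consider the events that these values lie in prescribed dyadic cubes of side $2^{-n}$. They have computable probabilities and form successively finer partitions. Assigning to them nested intervals of the corresponding lengths realizes the process at dyadic times on $[0,1]$, with each value effectively approximable in measure by rational step functions.

The image $f$ of a rational dyadic step function is therefore effectively approximable in measure. Hence its radial truncations $f_M$ at height $M$ are effectively approximable in norm. The norm of $f$ is computable by isometry. In (ii) we have $\|f-f_M\|^p\le\|f\|^p-\|f_M\|^p$, and in (i) the same holds with exponent $q$. Thus $f$ is a computable point, uniformly.
\end{proof}

\section{A recognition criterion for direct limits}\label{sec:limits}

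A \emph{shape} is a nonempty finite set $\Lambda$ partitioned into \emph{rows}. Let $E_\theta^\Lambda$ be $\F^\Lambda$ normed by taking the $\ell_q$-norm in each row and then the $\ell_p$-norm over the rows. The profile of a vector of $E_\theta^\Lambda$ is its list of row norms.

For families $e=(e_\lambda)_{\lambda\in\Lambda}$ and $\tilde e$ in a normed space, put $\|e-\tilde e\|=\sum_\lambda\|e_\lambda-\tilde e_\lambda\|$. Put $e\xi=\sum_\lambda\xi(\lambda)e_\lambda$ for $\xi\in\F^\Lambda$. If $A$ is a $\Lambda$-family in $\F^{\Lambda'}$ and $e'$ is a $\Lambda'$-family, then $e'A$ denotes $(e'A_\lambda)_{\lambda\in\Lambda}$.

\begin{definition}
The \emph{defect} $\df_\theta(e)$ of a $\Lambda$-family in $X_\theta$ or $E_\theta^{\Lambda'}$ is the largest of the numbers
\begin{itemize}
\item $\bigl|\|e_\lambda\|-1\bigr|$;
\item $\|N(e_\lambda)-N(e_\mu)\|_p$ and $\bigl\||e_\lambda|\wedge|e_\mu|\bigr\|$, for $\lambda\ne\mu$ in the same row;
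\item $\|N(e_\lambda)\wedge N(e_\mu)\|_p$, for $\lambda,\mu$ in different rows.
\end{itemize}
A \emph{grid} is a family of defect zero.
\end{definition}

The defect is $1$-Lipschitz. If $e'$ is a $\Lambda'$-grid, then $\xi\mapsto e'\xi$ is isometric on $E_\theta^{\Lambda'}$ and $\df_\theta(e'A)=\df_\theta(A)$.

The bound on the size in (ii) below is what permits the exponents to change. Approximations of this kind go back to Pe\l czy\'nski and Rosenthal \cite{PR}; for $L^p(L^q)$, compare Henson and Raynaud \cite{HR}.

\begin{lemma}\label{lem:grids}
The following hold with bounds independent of $\theta$.
\begin{enumerate}
\item A $\Lambda$-family $e$ of sufficiently small defect is within $C_\Lambda\df_\theta(e)$ of a grid whose members are supported in the supports of the corresponding $e_\lambda$.
\item Any $k$ vectors in the unit ball of $X_\theta$ are within $\eps$ of the span of a grid whose size is bounded in terms of $k$ and $\eps$.
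\item There is $\delta(\Lambda,\eps)>0$ with the following property. If $\Lambda$-families $e$ in $X_\theta$ and $A$ in $E_\theta^{\Lambda'}$ have defects below $\delta(\Lambda,\eps)$, then some $\Lambda'$-grid $e'$ in $X_\theta$ satisfies $\|e'A-e\|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restrict each $e_\lambda$ to the set where its modulus is largest in its row, breaking ties in a fixed order. Rescale fiberwise so that all profiles in row $i$ equal their minimum $f_i$. Restrict row $i$ to the fibers where $f_i$ is largest, and normalize. Each step moves the family by at most a constant times its defect.

(ii) Regard the vectors as one function $x$ with values in $\ell_\infty^k$, and put $R=N(|x|_\infty)$, so $\|R\|_p\le k$. Let $v_1,\dots,v_L$ be an $\eta$-net in the unit sphere of $\ell_\infty^k$. Sorting points by the direction of $x$, write $|x|_\infty=\sum_lg_l$ with disjoint $g_l\ge0$ and $|x-\sum_lg_lv_l|_\infty\le\eta|x|_\infty$. On $\{R>0\}$, put $w_l=N(g_l)/R$ and round it down to a multiple $\tilde w_l$ of $\eta/L$. Replacing each $g_l$ by $(\tilde w_l/w_l)g_l$ brings the total error to at most $2\eta k$.

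The vector $\tilde w$ has at most $(1+L/\eta)^L$ level sets $\Omega_i$ of positive measure. For those $l$ with $\tilde w_l>0$ on $\Omega_i$, put
\[
 e_{il}=\frac{\one_{\Omega_i}g_l}{w_l\|\one_{\Omega_i}R\|_p}.
\]
Its profile is $\one_{\Omega_i}R/\|\one_{\Omega_i}R\|_p$. These vectors form a grid with rows indexed by $i$, and its span contains the approximations. Take $\eta<\eps/(2k)$. If there are no such vectors, any one-element grid will do.

(iii) By (i), we may assume that $e$ and $A$ are grids. Multiplying by an indicator and applying (i) again, we may also assume that $e$ is supported in $[0,1-\eta]^2$ for some $\eta>0$. We now arrange $e'A=e$.

Let $f_i$ and $\alpha_i$ be the profiles in row $i$ of $e$ and $A$. Partition $\{f_i>0\}$ into sets $\Omega_{i'}$ with $\|f_i\one_{\Omega_{i'}}\|_p=\alpha_i(i')$, where $i'$ ranges over the rows of $\Lambda'$ with $\alpha_i(i')>0$. For $\lambda$ in row $i$ and $\omega\in\Omega_{i'}$, cut $[0,1]$ into consecutive intervals carrying the fractions $|A_\lambda(\lambda')|^q/\alpha_i(i')^q$ of $\int|e_\lambda(\omega)|^q$. Here $\lambda'$ ranges over the members of row $i'$ with $A_\lambda(\lambda')\ne0$. The leftmost cut points are measurable in $\omega$.

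Let $e'_{\lambda'}$ be the corresponding piece of $e_\lambda$, divided by $A_\lambda(\lambda')$. No $\lambda'$ is used twice, and the profile of $e'_{\lambda'}$ is $f_i\one_{\Omega_{i'}}/\alpha_i(i')$. Give the unused rows disjoint normalized profiles supported in $(1-\eta,1]$. For each unused $\lambda'$, multiply the profile of its row by a unit vector of $L^q$, choosing these vectors disjoint and supported in $(1-\eta,1]$. This completes the grid.
\end{proof}

\begin{theorem}\label{thm:recognition}
Let $\theta_s\to\theta$, and regard a chain of linear isometric embeddings $X_{\theta_0}\to X_{\theta_1}\to\cdots$ as inclusions. Suppose that, for every shape $\Lambda$,
\begin{equation}\label{eq:persist}
 \lim_{s\to\infty}\sup\{\df_{\theta_t}(e):t\ge s,\ e\text{ a $\Lambda$-grid in }X_{\theta_s}\}=0.
\end{equation}
Then the completion $B$ of $\bigcup_sX_{\theta_s}$ is linearly isometric to $X_\theta$.
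\end{theorem}

\begin{proof}
Choose dense sequences $(b_k)$ and $(z_k)$ in the unit balls of $\bigcup_sX_{\theta_s}$ and $X_\theta$, with each term repeated infinitely often. Put $\eps_k=2^{-k-1}$. We construct shapes $\Lambda_k$, $\Lambda_k$-families $u^k$ in the union, $\Lambda_k$-grids $v^k$ in $X_\theta$, and $\Lambda_k$-families $A^k$ in $\F^{\Lambda_{k+1}}$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\df_{\theta_t}(u^k)<\delta_k:=\delta(\Lambda_k,\eps_k)$ for all large $t$, and $\bigl|\|u^k\xi\|-\|\xi\|\bigr|\le\eps_k\|\xi\|$ for $\xi\in E_\theta^{\Lambda_k}$;
\item $\|u^{k+1}A^k-u^k\|<2\eps_k$ and $\|v^{k+1}A^k-v^k\|<2\eps_k$;
\item $b_k$ and $z_k$ are within $2\eps_k$ of the spans of $u^{k+1}$ and $v^{k+1}$, respectively.
\end{enumerate}
Begin with one unit vector on each side.

Given stage $k$, Lemma~\ref{lem:grids}(ii) supplies a $\Lambda'$-grid $v'$ in $X_\theta$, a family $A$ and a vector $\xi$ with
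\[
 \|v'A-v^k\|<\min\{\eps_k,\delta_k\},\qquad\|v'\xi-z_k\|<\eps_k.
\]
Thus $\df_\theta(A)<\delta_k$, and so $\df_{\theta_t}(A)<\delta_k$ for large $t$. For all large $t$, Lemma~\ref{lem:grids}(iii) gives a grid $u'_t$ in $X_{\theta_t}$ with $\|u'_tA-u^k\|<\eps_k$.

Choose $\eta>0$ with $\eta(\sum_\lambda\|A_\lambda\|_\infty+\|\xi\|_\infty)<\eps_k$, and put $\delta'=\delta(\Lambda',\eta)$. Lemma~\ref{lem:grids}(ii) gives a grid $u''_t$ in $X_{\theta_t}$, whose span comes within $\eps_k$ of $b_k$, and a family $A'_t$ with
\[
 \|u''_tA'_t-u'_t\|<\min\{\eta,\delta'/2\}.
\]
Only finitely many shapes of $u''_t$ occur as $t$ varies, and the entries of $A'_t$ are bounded. Hence $\df_{\theta_t}(A'_t)<\delta'/2$ implies $\df_\theta(A'_t)<\delta'$ for large $t$. The same finiteness, \eqref{eq:persist} and $\theta_t\to\theta$ show that $u''_t$ satisfies (a) at stage $k+1$ for large $t$. Fix such a $t$. By Lemma~\ref{lem:grids}(iii), choose a grid $v''$ in $X_\theta$ with $\|v''A'_t-v'\|<\eta$. Then $u^{k+1}=u''_t$, $v^{k+1}=v''$ and $A^k=A'_tA$ are as required.

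For $\xi_k\in E_\theta^{\Lambda_k}$, define $\xi_{j+1}=A^j\xi_j$ for $j\ge k$. By (b), $\|\xi_{j+1}\|\le(1+2\eps_j)\|\xi_j\|$, so these norms are $O(\|\xi_k\|)$. Therefore $u^j\xi_j$ and $v^j\xi_j$ converge, to limits within $O(\eps_k\|\xi_k\|)$ of $u^k\xi_k$ and $v^k\xi_k$. By (a), the two limits have equal norms. As $k$ and $\xi_k$ vary, the pairs of limits form a linear subspace of $B\times X_\theta$, which is thus the graph of a linear isometry. Its domain and range are dense by (c).
\end{proof}

The same proofs apply if the outer interval is replaced by a point and only one-row shapes are used. In Lemma~\ref{lem:grids}(iii), spare room is then needed only in the inner variable. Thus Theorem~\ref{thm:recognition} also holds for chains of spaces $L^{q_s}$, where a grid is a family of disjoint unit vectors.

\section{An effective varying-exponent direct limit}\label{sec:construction}

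A computable chain of linear isometric embeddings between uniformly presented spaces has a computably presentable completed limit. Indeed, list the rational vectors of all the spaces, and compute the norm of a combination at any stage containing its terms.

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
If $q=2$, the limit is a separable infinite-dimensional Hilbert space. Otherwise, let $x,y$ be disjoint unit vectors in $L^{q_s}$, so $\|x\pm y\|=2^{1/q_s}$. In $L^{q_t}$, for $t\ge s$, Lemma~\ref{lem:clarkson}(i) gives
\[
 (2-q_t)\bigl\||x|\wedge|y|\bigr\|^{q_t}\le4-2\cdot2^{q_t/q_s}.
\]
This proves the one-row version of \eqref{eq:persist}, so the limit is $L^q$. For the last assertion, let $q_s$ be the minimum of $2$ and the first $s$ enumerated rationals, and use $V$ whenever the exponent drops.
\end{proof}

Above the diagonal, Lemma~\ref{lem:stable} provides three moves.
\begin{enumerate}[label=(M\arabic*)]
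\item For $q<r\le2$, applying $V$ in each fiber gives $X_{(p,r)}\to X_{(p,q)}$.
\item For $p<r<q$, applying $W$ with $Y=\F$ in each fiber gives $X_{(p,r)}\to L^p(L^p(L^q))\cong X_{(p,q)}$.
\item For $p<r<q$, applying $W$ with $Y=L^q$ gives $X_{(r,q)}\to L^p(L^q(L^q))\cong X_{(p,q)}$.
\end{enumerate}
The last two preserve disjointness. We measure the effect of the moves on profiles by
\[
 \rho(x,y)=\bigl\|(N(x)N(y))^{1/2}\bigr\|,
\]
where the norm uses the outer exponent of the space containing $x$ and $y$.

\begin{lemma}\label{lem:affinity}
Moves \textup{(M1)} and \textup{(M3)} do not decrease $\rho$. Move \textup{(M2)} multiplies it by at least the constant $c$ of Lemma~\ref{lem:stable}\textup{(ii)}.
\end{lemma}

\begin{proof}
It suffices to consider step functions. Move (M1) preserves profiles. For (M3), put $h=(N(x)N(y))^{1/2}$. Cauchy--Schwarz gives $(N(Wx)N(Wy))^{1/2}\ge c(\int h^q\,dZ)^{1/q}$, and the right side has $L^p$-norm $\|h\|_r$. For (M2), consider one fiber, so that $x,y\in L^r$. Jensen's inequality, \eqref{eq:stable} and $\E\log Z_1\ge0$ give
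\[
 \E\bigl(\|Wx\|_q\|Wy\|_q\bigr)^{p/2}
 \ge\exp\Bigl(\frac p2\E\log\bigl(\|Wx\|_q\|Wy\|_q\bigr)\Bigr)
 \ge c^p\bigl(\|x\|_r\|y\|_r\bigr)^{p/2}.
\]
Integrate over the fibers.
\end{proof}

\begin{theorem}\label{thm:sufficiency}
Let $1<p<q<\infty$ with $p$ right-c.e. If $q$ is left-c.e., or if $q<2$ is d.c.e., then $L^p(L^q)$ has a computable presentation.
\end{theorem}

\begin{proof}
There is a computable rational sequence $\theta_s=(p_s,q_s)\to(p,q)$ with $(p_s)$ nonincreasing and $\sum_s|q_{s+1}-q_s|<\infty$. If $q\ge2$, take $(q_s)$ nondecreasing. If $q<2$, take all $q_s<2$. By discarding initial terms and inserting intermediate ones, we may assume that $\sup p_s<\inf q_s$ and that only one coordinate changes at each step. The three moves then give a computable chain $(X_{\theta_s})$. It remains to verify \eqref{eq:persist}.

Below, $o(1)$ refers to $s\to\infty$, uniformly in $t\ge s$ and in the vectors. On our range of exponents, the constant in a move (M2) at step $k$ is at least $\exp(-C|q_{k+1}-q_k|)$. Suppose unit vectors $x,y$ have the same profile in $X_{\theta_s}$. By Lemma~\ref{lem:affinity} and summability, in $X_{\theta_t}$ we have
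\[
 \|N(x)^{p_t/2}-N(y)^{p_t/2}\|_2^2=2-2\rho(x,y)^{p_t}=o(1).
\]
Since $|a-b|^{p_t}\le|a^{p_t}-b^{p_t}|$ for $a,b\ge0$, Cauchy--Schwarz yields
\begin{equation}\label{eq:profiles}
 \|N(x)-N(y)\|_{p_t}=o(1).
\end{equation}

Now let $x,y$ be distinct members of a grid in $X_{\theta_s}$. If $q\ge2$, move (M1) is never used, so they remain disjoint. If $q<2$, then $q_t<2$. In either case Lemma~\ref{lem:clarkson}(ii) applies in each fiber of $X_{\theta_t}$. When $x,y$ lie in different rows, $\|x\pm y\|=2^{1/p_s}$, and integration gives
\[
 2(1-p_t/q_t)\|N(x)\wedge N(y)\|_{p_t}^{p_t}\le4-2\cdot2^{p_t/p_s}=o(1).
\]

When $x,y$ lie in the same row, \eqref{eq:profiles} controls their profiles, and it remains to control their overlap for $q<2$. The four unit vectors $x$, $y$ and $2^{-1/q_s}(x\pm y)$ have one profile in $X_{\theta_s}$. Let $n_1,\dots,n_4$ be their profiles in $X_{\theta_t}$, and put $n=\max_in_i$. Lemma~\ref{lem:clarkson}(i) gives
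\begin{align*}
 (2-q_t)N(|x|\wedge|y|)^{q_t}
 &\le2n_1^{q_t}+2n_2^{q_t}-2^{q_t/q_s}(n_3^{q_t}+n_4^{q_t})\\
 &\le Cn^{q_t-1}\Bigl(\sum_i|n_i-n_1|+|q_t-q_s|\,n\Bigr).
\end{align*}
The last parenthesis has $L^{p_t}$-norm $o(1)$ by \eqref{eq:profiles}, and $\|n\|_{p_t}\le4$. H\"older's inequality gives $\||x|\wedge|y|\|=o(1)$. Theorem~\ref{thm:recognition} now identifies the limit.
\end{proof}

\section{Exponent recovery from finite-dimensional subspaces}\label{sec:local}

Let $X=L^p(L^q)$ with $1<p,q<\infty$, and fix an integer $R>\max\{p,q,2\}$. Constants in this section, including those in $\asymp$, depend only on $p,q,R$. Our algorithms use fixed integer bounds for them.

A \emph{copy} of $\ell_r^n$ or $\ell_r^n(\ell_s^n)$ is a family $(x_i)$ in $X$ with $\frac12\|\xi\|<\|\sum\xi_ix_i\|<2\|\xi\|$ for all nonzero $\xi$ in that space. Given a computable presentation, the existence of a copy is c.e.\ in $n$ and rational $r,s$: search through rational vectors and test the strict inequalities on the compact unit sphere. The Khintchine--Kahane inequalities \cite{AK} and Fubini's theorem give $\E\|\sum\pm x_i\|\asymp\|(\sum|x_i|^2)^{1/2}\|$ in $X$. Thus a copy satisfies, for every set $I$ of indices,
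\begin{equation}\label{eq:square}
 \Bigl\|\Bigl(\sum_{i\in I}|x_i|^2\Bigr)^{1/2}\Bigr\|\asymp\|\one_I\|.
\end{equation}

We need a quantitative form of the disjointification argument of Kadec and Pe\l czy\'nski \cite{KP}.

\begin{lemma}\label{lem:disjoint}
Given integers $k\ge2$ and $C_0$, one can compute a rational $\beta>0$ with the following property. Let $z_1,\dots,z_n\ge0$ belong to $X$ or to $L^p$, with $n\ge k$ and $\|z_i\|\le C_0$. Suppose $\bar z=(\frac1n\sum z_i^t)^{1/t}$ has norm below $\beta$ for some $t\ge1$. Then there are a $k$-element set $I$ and disjoint measurable sets $D_i$, $i\in I$, with $\sum_{i\in I}\|z_i\one_{D_i^c}\|\le1$.
\end{lemma}

\begin{proof}
For $M\ge1$, put $A_j=\{z_j>M\bar z\}$. Each point belongs to at most $n/M$ of these sets. If $j\ne i$ is chosen uniformly, Minkowski's inequality gives
\[
 \E_j\|z_i\one_{A_j}\|\le\|z_i(\E_j\one_{A_j})^{1/R}\|\le C_0(2/M)^{1/R}.
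\]
Choose $I$ uniformly, and put $D_i=A_i\setminus\bigcup_{j\in I\setminus\{i\}}A_j$. The expected sum is at most $kM\beta+k^2C_0(2/M)^{1/R}$. Choose $M$ large and then $\beta$ small.
\end{proof}

\begin{lemma}\label{lem:certificates}
There is a computable function $\eps\mapsto n=n(\eps)$ on $\Q_{>0}$ such that the following hold for $1\le r\le R$. If $X$ contains a copy of $\ell_r^n$, then
\begin{enumerate}
\item $r>\min\{p,q,2\}-\eps$;
\item $r\ge2+\eps$ implies $r>\min\{p,q\}-\eps$;
\item $q\ge2$ and $r\ge q+\eps$ imply $|r-p|<\eps$.
\end{enumerate}
In addition,
\begin{enumerate}[start=4]
\item if $q<p$, $q\le s<2$, $r\ge s+\eps$, and $X$ contains a copy of $\ell_r^n(\ell_s^n)$, then $|r-p|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose $k$ large in terms of $\eps$, and then $n$ large in terms of $k$ and $\eps$. The estimates below make both choices effective.

(i) With $\tau=\min\{p,q,2\}$, \eqref{eq:square} and Minkowski's inequality give $n^{1/r}\le C\|(\sum|x_i|^\tau)^{1/\tau}\|\le2Cn^{1/\tau}$.

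(ii) Apply Lemma~\ref{lem:disjoint} to $z_i=|x_i|$ with $t=2$. This is possible because $\|\bar z\|\le Cn^{1/r-1/2}$. A sum of $k$ disjoint vectors of norm at most $2$ has norm at most $2k^{1/\min\{p,q\}}$. Hence $k^{1/r}\le Ck^{1/\min\{p,q\}}$.

(iii) Since $q\ge2$, we have $(\sum N(x_i)^q)^{1/q}\le N((\sum|x_i|^2)^{1/2})$. For $z_i=N(x_i)$ and $t=q$, it follows that $\|\bar z\|_p\le Cn^{1/r-1/q}$. Lemma~\ref{lem:disjoint} gives $k$ of the $x_i$ that, up to total error $1$, live on disjoint sets of fibers. Their square function has norm within $2$ of $(\sum_{i\in I}\|x_i\|^p)^{1/p}$. By \eqref{eq:square}, $k^{1/r}\asymp k^{1/p}$.

(iv) We use a random selection argument in the spirit of Kwapie\'n and Sch\"utt \cite{KS}. Let $\pi(1),\dots,\pi(n)$ be independent and uniform in $\{1,\dots,n\}$. For $a_{ij}\ge0$,
\begin{equation}\label{eq:selection}
 \frac1n\sum_i\Bigl(\sum_ja_{ij}\Bigr)^{q/2}\le2\,\E\Bigl(\sum_ja_{\pi(j)j}\Bigr)^{q/2}.
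\end{equation}
Indeed, for $\tau>0$ and $b_j=\frac1n\sum_i(1-e^{-\tau a_{ij}})$, we have
\[
 \frac1n\sum_i\bigl(1-e^{-\tau\sum_ja_{ij}}\bigr)\le\min\Bigl\{1,\sum_jb_j\Bigr\}
 \le2\Bigl(1-\prod_j(1-b_j)\Bigr).
\]
The last expression is $2\E(1-e^{-\tau\sum_ja_{\pi(j)j}})$. Integration against $\tau^{-1-q/2}\,d\tau$ proves \eqref{eq:selection}.

Let $(x_{ij})$ be the copy, with outer index $i$. Put $y_i=n^{-1/s}(\sum_j|x_{ij}|^2)^{1/2}$ and $K_i=|\pi^{-1}(i)|$. The binomial variables $K_i$ have $R$th moments bounded independently of $n$. Apply \eqref{eq:selection} to $|x_{ij}|^2$, integrate in the inner variable, and take $L^{p/q}$-norms. By \eqref{eq:square} and $q<r$,
\[
 \Bigl\|\frac1n\sum_iN(y_i)^q\Bigr\|_{p/q}
 \le Cn^{-q/s}\,\E\Bigl(\sum_iK_i^{r/s}\Bigr)^{q/r}\le C'n^{q/r-q/s}.
\]
Also $\|(\sum_{i\in I}y_i^2)^{1/2}\|\asymp|I|^{1/r}$ for all $I$. Conclude as in (iii), with $y_i$ in place of $x_i$.
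\end{proof}

\begin{theorem}\label{thm:local}
Suppose $X$ has a computable presentation. Then $\min\{p,q\}$ is right-c.e. If $q\ge2$, then $q$ is left-c.e. If $q<p$, then $p$ is computable.
\end{theorem}

\begin{proof}
Enumerate the rational pairs $(r,\eps)$, with $1\le r\le R$, for which $X$ contains a copy of $\ell_r^{n(\eps)}$. For each $\eps$, all rational $r$ sufficiently close to $p$ or $q$ occur.

By Lemma~\ref{lem:certificates}(i) and (ii), $\min\{p,q\}$ is the infimum of the numbers $r+\eps$, where we keep only pairs with $r\ge2+\eps$ if $\min\{p,q\}>2$.

If $q\ge2$, then by (iii), $q$ is the supremum of the numbers $r-\eps$. Here, if $p>q$, we keep only pairs with $r+\eps<r_0$, for a fixed rational $r_0\in(q,p)$.

If $q<p$, fix rationals $q<s<r_0<p$, with $s<2$ if $q<2$. Given $\eps<r_0-s$, search for a rational $r\in[r_0,R]$ and a copy of $\ell_r^{n(\eps)}$ if $q\ge2$, or of $\ell_r^{n(\eps)}(\ell_s^{n(\eps)})$ if $q<2$. The search terminates; in the second case, $X$ contains $L^p(L^s)$ by Lemma~\ref{lem:stable}(i). By (iii) or (iv), $|r-p|<\eps$.
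\end{proof}

\section{Exponent recovery from functionals and the classification}\label{sec:dce}

\begin{theorem}\label{thm:dce}
If $1<p<q<2$ and $X=L^p(L^q)$ has a computable presentation, then $q$ is d.c.e.
\end{theorem}

To a pair of rational vectors we attach, in each fiber, finitely many norms and one dual norm. We show that smooth functions of these data have d.c.e.\ integrals, with enough uniformity to solve an equation for $q$.

By Theorem~\ref{thm:local}, there is a computable rational sequence $p_s\downarrow p$ in a compact rational interval $P\subset(1,2)$. We handle the possible noncomputability of $p$ by observing that, if $\Phi$ is $L$-Lipschitz on $P$, then
\begin{equation}\label{eq:shift}
 \Phi(p)-Lp=\sup_s\bigl(\Phi(p_s)-Lp_s\bigr).
\end{equation}

For $x,y\in L^q$, put
\[
 j(x,y)=\frac1p\frac d{dt}\|x+ty\|^p\Big|_{t=0}
 =\|x\|^{p-q}\operatorname{Re}\int\overline{x\pw{q-1}}\,y,
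\]
with $j(0,y)=0$. Embed $L^q$ isometrically in $L^p$. H\"older continuity of $z\mapsto z\pw{p-1}$ gives the first estimate below, and integration gives the second:
\begin{align}
 |j(x,y)-j(x',y)|&\le C\|x-x'\|^{p-1}\|y\|,\label{eq:holder}\\
 \|x+y\|^p&=\|x\|^p+pj(x,y)+O(\|y\|^p).\label{eq:taylor}
\end{align}

Fix a $1/10$-net $u_3,\dots,u_l$ of computable points in the Euclidean unit sphere of $\F^2$. Let $U$ range over the orthogonal or unitary $2\times2$ matrices, with Haar probability measure, and let $u_1,u_2$ be its rows. Let $c$ range over $J=[1/20,1/4]$. Given $a,b\in X$, put $x_i=u_{i1}a+u_{i2}b$. In each fiber define
\[
 \phi=N(x_1)^{p-q}x_1\pw{q-1}+cN(x_2)^{p-q}x_2\pw{q-1},\qquad g=\|\phi\|_{q^*},
\]
and
\[
 \xi_0=g^{p^*},\qquad \xi_i=N(x_i)^p\quad(1\le i\le l),\qquad m=\frac{\xi_3+\dots+\xi_l}{l-2}.
\]
Duality gives, in each fiber,
\begin{equation}\label{eq:dual}
 \xi_0=p^*\max_{y\in L^q}\bigl(j(x_1,y)+cj(x_2,y)-\|y\|^p/p\bigr).
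\end{equation}
The maximum is attained at $y^*=g^{p^*-q^*}\phi\pw{q^*-1}$, and $N(y^*)^p=\xi_0$. We also have $|g-N(x_1)^{p-1}|\le cN(x_2)^{p-1}$. A seminorm on $\F^2$ is bounded on the sphere by $10/9$ times its maximum on the net. Hence $\xi=(\xi_0,\dots,\xi_l)$ satisfies $|\xi|\le Rm$ for a fixed integer $R$.

In the next two lemmas, $a$ and $b$ are linearly independent rational vectors.

\begin{lemma}\label{lem:penalty}
Let $\lambda$ range over a bounded subset of $\R^{l+1}$ on which $\lambda_0\ge0$, and put
\[
 I(U,c,\lambda)=\int_0^1(\lambda\cdot\xi)_+\,d\omega.
\]
For some integer $K$, the function $I-Kp$ is lower semicomputable.
\end{lemma}

\begin{proof}
The presentation does not give access to sets of fibers, so we express $I$ as a supremum over vectors. For $w,y\in L^q$, put $\Delta_k=\|w+ky\|^p-\|w-ky\|^p$ and
\[
 D(w,y)=\frac{\Delta_1-2^{1-p}\Delta_2}{2p(1-2^{2-p})}.
\]
For $k=1,2$, expanding by \eqref{eq:taylor} at $w$ and at $ky$ gives
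\[
 \Delta_k=2pk\,j(w,y)+O(\|y\|^p),\qquad
 \Delta_k=2pk^{p-1}j(y,w)+O(\|w\|^p).
\]
Therefore
\begin{equation}\label{eq:flat}
 D(w,y)=j(w,y)+O(\|y\|^p),\qquad D(w,y)=O(\|w\|^p).
\end{equation}

Work in one fiber. For $z_1,\dots,z_l,y\in L^q$, put $w_i=x_i-z_i$, $c_1=1$, $c_2=c$, and
\begin{align*}
 f={}&\sum_{i=1}^l\lambda_i\bigl(\|z_i\|^p+pD(z_i,w_i)\bigr)\\
 &+\lambda_0p^*\Bigl(\sum_{i=1}^2c_i\bigl(j(x_i,y)-D(w_i,y)\bigr)-\|y\|^p/p\Bigr).
\end{align*}
Set $z_0=y$, $\alpha=\sum_{i=0}^l\|z_i\|^p$ and $\beta=\sum_{i=1}^l\|w_i\|^p$. By \eqref{eq:taylor}, \eqref{eq:dual} and \eqref{eq:flat}, we have $f\le\lambda\cdot\xi+C\beta$. This uses $\lambda_0\ge0$. By \eqref{eq:holder} and \eqref{eq:flat},
\[
 j(x_i,y)-D(w_i,y)=O(\|z_i\|^{p-1}\|y\|+\|y\|^p),\qquad D(z_i,w_i)=O(\|z_i\|^p),
\]
so also $f\le C\alpha$. Hence $f\le(\lambda\cdot\xi)_++C\min\{\alpha,\beta\}$. By Lemma~\ref{lem:clarkson}(ii), there is an integer $K_0$ such that
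\begin{equation}\label{eq:penalty}
 f-K_0\sum_{i=0}^l\sum_{k=1}^l\Pi_p(z_i,w_k)\le(\lambda\cdot\xi)_+.
\end{equation}

Now take $z_1,\dots,z_l,y\in X$, and let $F(p)$ be the integral of the left side of \eqref{eq:penalty}. With $A=\{\lambda\cdot\xi>0\}$, equality holds in every fiber for $z_i=x_i\one_A$ and $y=y^*\one_A$. These vectors are uniformly bounded. By continuity, $I$ is the supremum of $F(p)$ over rational vectors $z_i,y$ in a fixed open ball.

The number $F(p)$ is a finite linear combination of $p$th powers of norms in $X$ and of the two terms
\[
 \int j(x_i,y)\,d\omega=\|x_i\|^{p-1}\frac d{d\tau}\|x_i+\tau y\|\Big|_{\tau=0}\qquad(i=1,2).
\]
These derivatives exist because $x_i\ne0$. They are uniformly computable, since by convexity the left and right difference quotients approach them from opposite sides.

For $t\in P$, define $F(t)$ by replacing $p$ with $t$ in the exponents and coefficients of this combination, keeping the norm of $X$ unchanged. Then $F(t)$ is uniformly computable. All norms involved are bounded and $P$ is a compact subset of $(1,2)$, so there is an integer $K$ such that every $F$ is $K$-Lipschitz in $t$. By \eqref{eq:shift}, $I-Kp$ is the supremum of $F(p_s)-Kp_s$ over $s$ and the rational vectors in the ball.
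\end{proof}

Fix a compact rational interval $Q\subset(1,2)$ with $q$ in its interior. We pass from positive parts to smooth functions by the Fourier representation familiar from approximation by hinge functions \cite{Breiman}.

\begin{lemma}\label{lem:smooth}
Let $\Theta(t,r,c,\zeta)$ be a real, smooth, compactly supported function on $P\times Q\times J\times\R^{l+1}$, computable together with its derivatives. Put
\begin{equation}\label{eq:H}
 H(r)=\iiint_{m>0}m\,\Theta(p,r,c,\xi/m)\,d\omega\,dc\,dU.
\end{equation}
There is a left-c.e.\ real $B$ such that $H(r)+B$ is left-c.e., uniformly in $r\in Q\cap\Q$.
\end{lemma}

\begin{proof}
Choose a computable smooth cutoff $\psi$ equal to $1$ on $[-R,R]$ and supported in $[-R-1,R+1]$. For $|s|\le R$, integration by parts gives $e^{i\rho s}=\int(\psi(\tau)e^{i\rho\tau})''(s-\tau)_+\,d\tau$. Write $\Theta=\int\widehat\Theta(k)e^{ik\cdot\zeta}\,dk$, pair $k$ with $-k$, and use polar coordinates. For $|\zeta|\le R$, we obtain
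\[
 \Theta(t,r,c,\zeta)=\int_{|\lambda|=1,\ \lambda_0\ge0}\int_{-R-1}^{R+1}
 h_{t,r}(c,\lambda,\tau)(\lambda\cdot\zeta-\tau)_+\,d\tau\,d\lambda,
\]
where
\[
 h_{t,r}(c,\lambda,\tau)=2\operatorname{Re}\int_0^\infty\widehat\Theta(t,r,c,\rho\lambda)\,(\psi(\tau)e^{i\rho\tau})''\rho^l\,d\rho.
\]
By the rapid decay of $\widehat\Theta$ and $\partial_t\widehat\Theta$, the function $h$ is computable, bounded by an integer $M$, and uniformly Lipschitz in $t$.

Thus $H(r)=\int h_{p,r}I$, integrated over $(U,c,\lambda,\tau)$, where $I=\int(\lambda\cdot\xi-\tau m)_+\,d\omega$. This $I$ is bounded and has the form treated in Lemma~\ref{lem:penalty}. With $K$ from that lemma, put
\[
 \Phi_r(t)=\int(M+h_{t,r})(I-Kp+Kt),\qquad\Phi(t)=\int M(I-Kp+Kt).
\]
Since $M+h_{t,r}\ge0$, these numbers are left-c.e.\ uniformly in rational $t,r$, by monotone convergence. They have a common integer Lipschitz constant $L$ in $t$. By \eqref{eq:shift}, both $B=\Phi(p)-Lp$ and $H(r)+B=\Phi_r(p)-Lp$ are left-c.e., uniformly in $r$.
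\end{proof}

Let $w=(w_1,w_2)$ be uniform on the Euclidean unit sphere of $\F^2$. For $r>1$ and $d>0$, put
\[
 \gamma_r(d)=\frac{\|w_1\pw{r-1}+d\,w_2\pw{r-1}\|_{r^*}}{\|w_1\|_r^{r-1}}.
\]
For $v\in\F^2$, the vector $Uv$ has the law of $|v|w$. Applying this to the values of $(a,b)$ gives, in every fiber,
\begin{equation}\label{eq:identity}
 \int\|x_1\pw{q-1}+d\,x_2\pw{q-1}\|_{q^*}^{q^*}\,dU=\gamma_q(d)^{q^*}\int N(x_1)^q\,dU.
\end{equation}

\begin{lemma}\label{lem:gamma}
The function $\gamma_r(d)$ is real-analytic in $(r,d)$ and is computable together with its derivatives. If $\partial_r\gamma_r(1/10)$ vanishes at $r=q$, then $q$ is computable.
\end{lemma}

\begin{proof}
Put $k=\dim_\R\F$. The ratio $\rho=|w_2/w_1|$ has density proportional to $\rho^{k-1}(1+\rho^2)^{-k}$. The phase $\sigma$ of $w_2/w_1$ is uniform and independent of $\rho$, and $|w_1|^2=(1+\rho^2)^{-1}$. Substitute $\rho=e^{z(\tau-\log d)}$, where $z=1/(r-1)$. Up to a positive factor that is an explicit analytic function of $r$, the number $\gamma_r(d)^{r^*}$ equals
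\[
 \int_\R\E|1+\sigma e^\tau|^{r^*}\,\rho^k(1+\rho^2)^{-k-r/2}\,d\tau.
\]
Near each real point $(r,d)$, the integrand extends holomorphically to a complex neighborhood independent of $\tau$. Indeed, $2z(\tau-\log d)$ then stays in the union of a small disc about $0$ and a narrow double sector about the real axis. Since $rz=r^*$, the integrand is $O(e^{-k|\tau|\operatorname{Re}z})$ there. This proves analyticity and computability, and Cauchy's formula computes the derivatives.

We have $\gamma_2(d)=\sqrt{1+d^2}$, whereas $\gamma_r(d)\to1+d$ as $r\downarrow1$. Thus $r\mapsto\gamma_r(1/10)$ is nonconstant. Each zero of its derivative is a simple zero of some derivative, and is therefore computable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dce}]
We may assume $q$ is noncomputable. All cutoffs below are smooth and computable together with their derivatives. By Lemma~\ref{lem:gamma}, there is a nonzero cutoff $\eta\ge0$, supported in $(1/12,1/8)$, on whose support $\partial_r\gamma_r(d)|_{r=q}$ has a fixed nonzero sign.

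Let $\chi_1(\zeta_3,\dots,\zeta_l)$ equal $1$ at $(1,\dots,1)$ and vanish unless all $|\zeta_i-1|<1/10$. Consider a fiber on which $\chi_1(\xi/m)\ne0$, and rescale it so that $m=1$. The net property gives $N(x_1),N(x_2)\in[3/4,5/4]$ for all $U$, and hence $g\in[1/4,2]$ for all $c\in J$. We can therefore choose $\chi_0(\zeta_0,\zeta_1,\zeta_2)$, compactly supported in $(0,\infty)^3$, with $\chi_0(\xi/m)=1$ on all such fibers. With the abbreviations
\[
 n_i=\zeta_i^{1/t}\quad(i=1,2),\qquad G=\zeta_0^{1/t^*},\qquad d=c\,(n_2/n_1)^{t-r},
\]
define
\[
 \Theta(t,r,c,\zeta)=\chi_0\chi_1\frac{\eta(d)}c
 \Bigl((n_1^{r-t}G)^{r^*}-\gamma_r(d)^{r^*}n_1^r\Bigr).
\]
This satisfies the hypotheses of Lemma~\ref{lem:smooth}. For any $a,b\in X$, formula \eqref{eq:H} defines a continuously differentiable function $H$.

We claim that $H(q)=0$. Take $(t,r)=(p,q)$ and a normalized fiber as above. Then $n_i=N(x_i)$, $G=g$, and
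\[
 n_1^{q-p}G=\|x_1\pw{q-1}+d\,x_2\pw{q-1}\|_{q^*}.
\]
For fixed $U$, the ratio $c/d$ is a constant in $[3/5,5/3]$. Hence $d$ covers the support of $\eta$ as $c$ ranges over $J$, and changing variables from $c$ to $d$ preserves the logarithmic measure. The factor $\chi_1$ is independent of $U$ and $c$. Integrating first in $U$, with $d$ fixed, gives zero by \eqref{eq:identity}. This proves the claim.

Next take $(a,b)$ constant in $\omega$, with the law of $w/\|w_1\|_q$ in the inner variable. Then every $N(x_i)$ equals $1$, $d=c$, and $g=\gamma_q(c)$. Consequently
\[
 H(r)=\int_J\frac{\eta(c)}c\bigl(\gamma_q(c)^{r^*}-\gamma_r(c)^{r^*}\bigr)\,dc,
\]
and
\[
 H'(q)=-q^*\int_J\frac{\eta(c)}c\,\gamma_q(c)^{q^*-1}\,\partial_r\gamma_r(c)\big|_{r=q}\,dc\ne0.
\]
The number $H'(q)$ depends continuously on $(a,b)\in X^2$. Indeed, $\xi$ depends continuously on $(a,b)$ in $L^1$, uniformly in $U,c$, by \eqref{eq:holder}, and $\xi\mapsto m\,\partial_r\Theta(p,q,c,\xi/m)$ is Lipschitz on the cone $|\xi|\le Rm$. We may thus fix linearly independent rational vectors $a,b$ with $H'(q)\ne0$.

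Changing the sign of $\Theta$ if necessary, choose a rational $\sigma>0$ and a rational interval $Q'\subseteq Q$ around $q$ on which $H'\ge\sigma$. Since $H(q)=0$, we have $\min\{H(r),0\}\le\sigma(r-q)$ on $Q'$, with equality at $r=q$. With $B$ from Lemma~\ref{lem:smooth}, it follows that
\[
 B-\sigma q=\sup_{r\in Q'\cap\Q}\bigl(\min\{H(r)+B,\,B\}-\sigma r\bigr).
\]
The right side is a supremum of uniformly left-c.e.\ reals. Both $B$ and $B-\sigma q$ are therefore left-c.e., so $q$ is d.c.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:local} and~\ref{thm:dce} give necessity in all six cases. Theorem~\ref{thm:sufficiency} gives sufficiency in the first row. In the other two rows, $L^q$ has a computable presentation: use Theorem~\ref{thm:diagonal} if $q<2$, and the standard presentation if $q\ge2$. This settles $p=q$. If $p>q$, then $p$ is computable, and the dyadic step functions whose values are rational vectors of $L^q$ form a computable presentation of $L^p(L^q)$.
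\end{proof}

The duality formula \eqref{eq:dual} requires $p>1$, and we leave the corresponding endpoint open.

\begin{question}
If $1<q<2$ and $L^1(L^q)$ has a computable presentation, must $q$ be d.c.e.?
\end{question}

\end{document}
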